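\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}[prop]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[A multipartite Erd\H{o}s--Stone theorem]{A short proof of the multipartite Erd\H{o}s--Stone theorem of Han and Zhao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhao found the largest size of a $k$-partite graph with parts of size $n$ that contains no complete $(r+1)$-partite graph with classes of size $t$, where $t\in\{2,3\}$, $r<k\le 2r$ and $n$ is large. We give a short proof of their theorem. The stability that it needs is derived directly from Tur\'an's theorem by sampling transversals, and the lower order terms are read off from one counting identity.
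\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem \cite{Tu} states that the balanced complete $r$-partite graph is the only largest $K_{r+1}$-free graph on $n$ vertices. We denote its size by $t_r(n)$. Let $K_{r+1}(t)$ be the complete $(r+1)$-partite graph with classes of size $t$. Erd\H{o}s and Stone \cite{ESt} showed that forbidding $K_{r+1}(t)$ instead of $K_{r+1}$ allows only $o(n^2)$ more edges. For $t\le3$, Erd\H{o}s and Simonovits \cite{ES} described the extremal graphs: they are joins of one $K_{t,t}$-free graph and $r-1$ graphs of maximum degree less than $t$.

The same questions can be asked inside a multipartite host. Let $\ex_k(n,F)$ be the maximum size of an $F$-free $k$-partite graph whose parts all have $n$ vertices. Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} observed that
\begin{equation}\label{eq:BES}
\ex_k(n,K_{r+1})=t_r(k)n^2\qquad\text{for }k>r,
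\end{equation}
and Chen, Lu and Yuan \cite{CLY} proved general stability theorems for such hosts. A minimum degree version of the problem for $K_3(t)$ is studied in \cite{DI}.

Let $z_t(m,n)$ be the maximum size of a $K_{t,t}$-free bipartite graph with sides of sizes $m$ and $n$, and put
\begin{multline*}
g(n,r,k,t):=t_r(k)n^2+z_t(n,n)+(t-1)(k-r-1)n\\
+\min\{k-r-1,\,2r-k\}\left\lfloor\frac{(t-1)^2}{4}\right\rfloor .
\end{multline*}
The main result of Han and Zhao \cite{HZ} is the following.

\begin{theorem}[\cite{HZ}]\label{thm:main}
Let $t\in\{2,3\}$ and $r<k\le 2r$. Then $\ex_k(n,K_{r+1}(t))=g(n,r,k,t)$ for all sufficiently large $n$.
\end{theorem}

In this paper we give a shorter proof of Theorem~\ref{thm:main}. The construction is that of \cite{HZ}, and the plan of the upper bound comes from \cite{ES,HZ}: apply stability and symmetrization, find one class with many edges, and exclude large stars from the others. We simplify three steps.
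\begin{itemize}
\item The stability theorem, which \cite{HZ} takes from \cite{CLY}, gets a short direct proof.
\item In \cite{HZ} the misplaced vertices are sorted into several types, and their effect on the number of edges is followed one move at a time. Here all vertices are placed by a single rule, and the edges are counted by the identity \eqref{eq:identity}.
\item A single embedding statement, Claim~\ref{clm:key}, excludes both the stars and the exceptional vertices.
\end{itemize}
A remark at the end extends the count to $t\ge4$, under two hypotheses on $z_t$ that were singled out in \cite{HZ}.

Besides Tur\'an's theorem, we use the theorem of Erd\H{o}s \cite{Er} that, for fixed $s$ and $t$, an $s$-uniform hypergraph on $N$ vertices with no complete $s$-partite subhypergraph with classes of size $t$ has $o(N^s)$ edges. We also need three facts about $z_t$, for $t\in\{2,3\}$. Throughout, $z:=z_t(n,n)$.
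\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} Let $1\le s\le t$. A bipartite graph with sides of size at most $n$, in which no $K_{s,t}$ has its $t$ vertices in the first side, has $O(n^{2-1/s})$ edges.
\item\label{Z2} We have $z=(1+o(1))n^{2-1/t}$, and $z_t(m,n)\le (m/n+o(1))z$ uniformly for $m\le n$.
\item\label{Z3} If $m'\ge t-1$, then $z_t(m+1,m')\ge z_t(m,m')+t-1$.
\end{enumerate}
Here \ref{Z1} is the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Fact \ref{Z2} combines the constructions in \cite{KST,Br} with F\"uredi's bound $z_t(m,n)\le mn^{1-1/t}+O(n^{2-2/t})$ for $m\le n$ \cite{Fu} (see also \cite{Ni}). For \ref{Z3}, add a vertex of degree $t-1$.

Theorem~\ref{thm:main} is the definition of $z$ when $r=1$, so we assume $r\ge2$.

\medskip
\noindent\textbf{Notation.}
Let $b:=k-r$, so that $1\le b\le r$ and $t_r(k)=\binom k2-b$. The graph $G$ is always $k$-partite, with \emph{parts} $V_1,\dots,V_k$ of size $n$. Its \emph{missing graph} $H$ consists of the non-adjacent pairs that lie in different parts. Thus $e(G)=\binom k2n^2-e(H)$. Neighborhoods, degrees and edge counts refer to $G$ unless $H$ is indicated, and $d(v,A):=|N(v)\cap A|$.

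Asymptotic statements refer to a sequence of graphs with $n\to\infty$ and $r,k,t$ fixed, and we pass to subsequences freely. An estimate stated for all vertices of a set is uniform over that set. A set is \emph{linear} if it has $\Omega(n)$ elements.

\section{Proof of the lower bound}

We recall the construction from \cite{HZ}, which is easy to describe for $t\le 3$. Let $n\ge4$.

Divide the vertices into $r$ \emph{rows}: row $i$ is $V_i\cup V_{r+i}$ for $i\le b$, and $V_i$ for $b<i\le r$. Let $p:=0$ if $t=2$, and $p:=\min\{b-1,r-b\}$ if $t=3$. For $2\le i\le p+1$, move one vertex $u_i\in V_i$ and one vertex $w_i\in V_{r+i}$ to row $i':=b+i-1$. Join all pairs that lie in different rows and in different parts. Then add
\begin{itemize}
\item in row $1$, a $K_{t,t}$-free graph with $z$ edges between $V_1$ and $V_{r+1}$;
\item in each of the rows $2,\dots,b$, a perfect matching (if $t=2$) or a Hamilton cycle (if $t=3$) between its two halves;
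\item in each row $i'$, the edge $u_iw_i$ and two edges from each of $u_i,w_i$ to $V_{i'}$, ending in four distinct vertices.
\end{itemize}
Without the moves there would be $t_r(k)n^2+z+(t-1)(b-1)n$ edges. Moving $u_i$ and $w_i$ gains $2n-1$ edges between rows and loses $2n+1$. It also shortens a cycle by two edges and adds five edges to row $i'$. The net gain is one edge, so the graph has $g(n,r,k,t)$ edges.

Suppose that it contains a copy $K$ of $K_{r+1}(t)$. Row $1$ is bipartite and $K_{t,t}$-free, so it contains at most $2t-1$ vertices of $K$. Any $t+1$ vertices of $K$ span a $K_{1,t}$ or a $K_{2,2}$ in $K$. Hence every other row contains at most $t$ vertices of $K$, unless it is a row $i'$ and $u_iw_i$ is an edge of $K$. In that case, since $u_i$ and $w_i$ have no common neighbor in rows $i$ and $i'$, these two rows meet only two classes of $K$ and together contain at most $2t$ of its vertices. Thus $|V(K)|\le 2t-1+(r-1)t<(r+1)t$, a contradiction.\qed

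\section{Stability and proof outline}

\subsection{A stability theorem}
The following is a special case of results in \cite{CLY}. We prove it by examining near-equality in the averaging argument for \eqref{eq:BES}.

\begin{theorem}\label{thm:stab}
Suppose that $G$ is $K_{r+1}(t)$-free and $e(G)\ge t_r(k)n^2$. After passing to a subsequence and renumbering the parts, there are constants $\beta_1,\dots,\beta_r\in[0,1]$, indices $q_1,\dots,q_r\in\{r+1,\dots,k\}$ and a partition $V(G)=U_1\cup\dots\cup U_r$ such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $U_i$ consists of $n-o(n)$ vertices of $V_i$, $\beta_in+o(n)$ vertices of $V_{q_i}$, and $o(n)$ other vertices;
\item\label{S2} only $o(n^2)$ edges of $H$ join different sets $U_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{transversal} is a set $S=\{s_1,\dots,s_k\}$ with $s_j\in V_j$. Call it \emph{good} if the edges of $H[S]$ form a matching of size $b$. By Tur\'an's theorem, if $G[S]$ is $K_{r+1}$-free, then $S$ is good or $e_H(S)\ge b+1$. Erd\H{o}s's theorem, applied to the hypergraph of $(r+1)$-cliques of $G$, shows that a random transversal is $K_{r+1}$-free with probability $1-o(1)$. Since the mean of $e_H(S)$ is $e(H)/n^2\le b$, almost all transversals are good.

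For $u,v$ in different parts, let $S_u$ and $S_{uv}$ arise from $S$ by substituting $u$, or both $u$ and $v$, for the vertices in the same parts. By Markov's inequality we can fix a good $S$ such that $S_u$ is good for all but $o(n)$ vertices $u$, and $S_{uv}$ is good for all but $o(n^2)$ pairs $uv$. Number the parts so that the edges of $H[S]$ are $s_is_{r+i}$ for $i\le b$. Give color $i$ to $s_i$ for $i\le r$, and to $s_{r+i}$ for $i\le b$.

Let $u\in V_j$ with $S_u$ good. If $b<j\le r$, then $u$ has no $H$-neighbor in $S$, and we give it color $j$. Otherwise $u$ has exactly one $H$-neighbor in $S$, which is the partner of $s_j$ or one of $s_{b+1},\dots,s_r$, and we give $u$ the color of this neighbor. In both cases the edges of $H[S_u]$ are exactly the monochromatic pairs in $S_u$. Color the remaining $o(n)$ vertices arbitrarily, and let $U_i$ be the class of color $i$.

For all but $o(n^2)$ pairs $u,v$ in different parts, $S_u$, $S_v$ and $S_{uv}$ are all good. For such a pair, every monochromatic pair in $S_{uv}$ other than $uv$ is an edge of $H$. This has three consequences.
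\begin{enumerate}[label=(\alph*)]
\item If $u$ and $v$ have different colors, then $uv\notin E(H)$. Indeed, $S_{uv}$ has at least $k-r=b$ monochromatic pairs, and these exhaust the edges of $H[S_{uv}]$.
\item If $u\in V_i$ and $v\in V_{r+i}$ with $i\le b$, then $u$ or $v$ has color $i$. Otherwise both have an $H$-neighbor among $s_{b+1},\dots,s_r$, and $e_H(S_{uv})\ge(b-1)+2$.
\item If $u$ and $v$ both have color $i>b$, then one of them lies in $V_i$. Otherwise $s_i$ has two $H$-neighbors in $S_{uv}$.
\end{enumerate}
Now (a) gives \ref{S2}. Pass to a subsequence along which all ratios $|U_i\cap V_j|/n$ converge. Let $i\le b$. By (b), after interchanging $V_i$ and $V_{r+i}$ if necessary, $|V_i\setminus U_i|=o(n)$. Also, all but $o(n)$ vertices of $U_i$ lie in $V_i\cup V_{r+i}$. For $i>b$ we have $|V_i\setminus U_i|=o(n)$ by construction, and by (c) at most one other part has a linear intersection with $U_i$. This gives \ref{S1}.
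\end{proof}

We call $U_i$ the $i$th \emph{row}. Counting vertices gives $\sum_i\beta_i=b$. A part is an \emph{anchor} of row $i$ if all but $o(n)$ of its vertices lie in $U_i$. Thus $V_i$ is an anchor of row $i$. If $\beta_i=1$, then $V_{q_i}$ is a second anchor and we call the row \emph{full}. Moving $o(n)$ vertices between rows affects neither these notions nor \ref{S1} and \ref{S2}.

We embed complete multipartite graphs by means of the following observation.

\begin{prop}\label{prop:embed}
Let $N_i\subseteq U_i$, $i\in I$, be linear sets that lie in $|I|$ distinct parts, one part for each set. Then there are $\Omega(n^{t|I|})$ copies of $K_{|I|}(t)$ with one class in each $N_i$.
\end{prop}

\begin{proof}
Choose $t$ vertices at random from each $N_i$. By \ref{S2}, with probability $1-o(1)$ all pairs from different sets are edges of $G$.
\end{proof}

\subsection{Outline of the proof}
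In an extremal graph, all but $O(\log n)$ vertices have $o(n)$ neighbors in some row, and we move each of them to such a row. The identity \eqref{eq:identity} then shows that some row, say the first, has $\Omega(z)$ edges, and hence contains many copies of $K_{t-1,t}$. These copies forbid stars $K_{1,t}$ in the other rows, so the first row has $z-o(z)$ edges. They then rule out the exceptional vertices as well. A second use of \eqref{eq:identity} gives the exact bound.

\section{Main proof}

Suppose that the upper bound in Theorem~\ref{thm:main} fails for infinitely many $n$. For each of them let $G$ be an extremal graph, so that $e(G)>g(n,r,k,t)\ge t_r(k)n^2+z$. Apply Theorem~\ref{thm:stab}.

\subsection*{Minimum degree}
We start with the symmetrization argument used in \cite{HZ}.

\begin{claim}\label{clm:deg}
Every vertex $v$ has $d_H(v)\le n+o(n)$. If $v\in V_j$ with $j\le r$, then $d_H(v)\le\beta_jn+o(n)$.
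\end{claim}

\begin{proof}
Let $v\in V_j$ with $j\le k$, and choose $i$ such that $U_i\cap V_j$ is linear. By \ref{S2}, this set contains vertices $u_1,\dots,u_t\ne v$ with $o(n)$ $H$-neighbors outside $U_i$. Replace $N(v)$ by $\bigcap_lN(u_l)$. This creates no $K_{r+1}(t)$: a copy would contain $v$ and omit some $u_l$, as $\{v,u_1,\dots,u_t\}$ is independent, and $u_l$ could take the place of $v$. Since $G$ is extremal,
\[
d_H(v)\le\Big|\bigcup_lN_H(u_l)\Big|\le|U_i\setminus V_j|+o(n).
\]
By \ref{S1}, the right side is $\beta_jn+o(n)$ if $j\le r$, and $n+o(n)$ otherwise.
\end{proof}

\subsection*{Exceptional vertices}

\begin{claim}\label{clm:spread}
If $v$ has $\Omega(n)$ neighbors in every row, then there are linear sets $N_i\subseteq N(v)\cap U_i$, $i\in[r]$, that lie in $r$ distinct parts.
\end{claim}

\begin{proof}
We first choose $N_i$ inside an anchor of row $i$ for all rows but at most one. If $v\in V_j$, where $j\le r$ and row $j$ is not full, then $d_H(v)\le n-\Omega(n)$, and $V_i$ will do for every $i\ne j$. Otherwise every row has an anchor that does not contain $v$. As $d_H(v)\le n+o(n)$, the vertex $v$ has at least $n/3$ neighbors in all but at most one of these $r$ anchors.

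In the remaining row, take any linear set of neighbors that lies in one part. This part cannot be an anchor of another row.
\end{proof}

Let $Y$ be the set of vertices whose neighborhood contains at least $n^{rt}/\log n$ copies of $K_r(t)$. There are $O(n^{rt})$ such copies in $G$, and each has fewer than $t$ common neighbors. Hence $|Y|=O(\log n)$. By Claim~\ref{clm:spread} and Proposition~\ref{prop:embed},
\begin{equation}\label{eq:Y}
\text{every vertex outside $Y$ has $o(n)$ neighbors in some row.}
\end{equation}
From now on we use only \eqref{eq:Y} and the bound $|Y|=O(\log n)$. We will see later that $Y=\emptyset$ is also a valid choice.

Move the vertices outside $Y$, all at once, each to a row in which it has the fewest neighbors. By \ref{S1} and \ref{S2}, all but $o(n)$ vertices have at least $n/2$ neighbors in every row other than their own, so only $o(n)$ vertices move. Thus \ref{S1} and \ref{S2} still hold, and now every $v\in U_i\setminus Y$ has $o(n)$ neighbors in $U_i$.

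\begin{claim}\label{clm:typical}
Let $v\in U_i\setminus Y$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} The vertex $v$ has $o(n)$ $H$-neighbors outside $U_i$.
\item\label{P2} If $\beta_i>0$, then $v\in V_i\cup V_{q_i}$.
\item\label{P3} If $v\in V_j$ with $j\in[r]\setminus\{i\}$, then row $j$ is full.
\end{enumerate}
\end{claim}

\begin{proof}
Let $v\in V_j$. Inside $U_i$ the vertex $v$ has $|U_i\setminus V_j|-o(n)$ $H$-neighbors. Up to $o(n)$, this number is $\beta_in$ if $j=i$, it is $n$ if $j=q_i$, and it is $(1+\beta_i)n$ otherwise. All three statements follow on comparing this with Claim~\ref{clm:deg}.
\end{proof}

Call a set $K\subseteq U_i\setminus Y$ of at most $2t$ vertices \emph{extendable} unless it meets both anchors of some full row other than row $i$. For instance, $K$ is extendable if it lies in $V_i\cup V_j$ for some $j$, or in $V_1\cup\dots\cup V_r$. By \ref{P3}, an extendable set misses an anchor of each row $l\ne i$, and by \ref{P1} it has $n-o(n)$ common neighbors in that anchor. Proposition~\ref{prop:embed} now gives the following.
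\begin{enumerate}[label=(E)]
\item\label{E} An extendable set in row $i$ is completely joined to a copy of $K_{r-1}(t)$ that has, for each $l\ne i$, one class in $U_l\setminus Y$ and inside an anchor of row $l$.
\end{enumerate}

\subsection*{First estimate on $e(G)$}
For $i\in[r]$ put
\[
P_i:=U_i\cap V_i,\qquad Q_i:=U_i\setminus V_i,\qquad x_i:=n-|P_i|,\qquad y_i:=n-|Q_i|.
\]
Then $\sum_i(n-x_i-y_i)=\sum_i(|U_i|-n)=bn$, and therefore
\begin{equation}\label{eq:identity}
\sum_{i=1}^r|P_i||Q_i|=\sum_{i=1}^r\big(n(n-x_i-y_i)+x_iy_i\big)=bn^2+\sum_{i=1}^rx_iy_i .
\end{equation}
Each pair in $P_i\times Q_i$ is an edge of $G$ or of $H$. Counting only the edges of $H$ inside the rows, we obtain
\begin{equation}\label{eq:count}
e(G)\le t_r(k)n^2+\sum_{i=1}^r\big(e(P_i,Q_i)-x_iy_i-e_H(Q_i)\big).
\end{equation}
We have $0\le x_i\le n$. Also $y_i\ge-|Y|$, by \ref{P2} if $\beta_i>0$ and by \ref{S1} if $\beta_i=0$. Since $n\log n=o(z)$, it follows that
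\begin{equation}\label{eq:rough}
\sum_{i=1}^re(P_i,Q_i)\ge z-o(z).
\end{equation}

Only $o(z)$ edges meet $Y$. So there are $i$ and $j$ such that the bipartite graph $\Gamma$ between $P_i\setminus Y$ and $(Q_i\cap V_j)\setminus Y$ has $\Omega(z)$ edges. By \ref{E}, $\Gamma$ is $K_{t,t}$-free. By \ref{Z2}, both its sides are linear, so $\beta_i>0$ and $j=q_i$. Renumber the rows and their parts so that $i=1$. Then $\Gamma=G[U_1\setminus Y]$ by \ref{P2}. Again by \ref{Z2}, any $o(n)$ vertices meet only $o(z)$ edges of $\Gamma$.

\begin{claim}\label{clm:key}
Let $v$ be any vertex. Suppose that some $N\subseteq N(v)$ lies in one side of $\Gamma$ and meets $\Omega(z)$ edges of $\Gamma$. Then $N(v)$ contains no copy of $K_{r-1}(t)$ that avoids $Y\cup U_1\cup V_1\cup V_{q_1}$.
\end{claim}

\begin{proof}
Let $K$ be such a copy. Delete from $\Gamma$ the vertex $v$, if present, and all vertices that are not completely joined to $K$. By \ref{P1} we delete $o(n)$ vertices, so $\Omega(z)$ edges at $N$ remain. As $n^{2-1/(t-1)}=o(z)$, by \ref{Z1} they contain a $K_{t-1,t}$ whose $t$ vertices lie in $N$. Adding $v$ gives a $K_{t,t}$ that is completely joined to $K$, and hence a $K_{r+1}(t)$.
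\end{proof}

\begin{claim}\label{clm:star}
For $i\ge2$, no copy of $K_{1,t}$ in $U_i\setminus Y$ is extendable and has all its leaves outside $V_1\cup V_{q_1}$. In particular, each vertex of $Q_i\setminus Y$ has at most $t-1$ neighbors in $P_i\setminus Y$.
\end{claim}

\begin{proof}
Let $v$ be the center of such a star. Take the copy of $K_{r-1}(t)$ given by \ref{E}, and replace its class in row $1$ by the leaves. The new copy lies in $N(v)$. It avoids $Y\cup U_1\cup V_1\cup V_{q_1}$, since $\beta_1>0$ and so $V_1$ and $V_{q_1}$ are not anchors of other rows. One side of $\Gamma$ lies in a part that does not contain $v$, and by \ref{P1} all but $o(n)$ vertices of that side are adjacent to $v$. This contradicts Claim~\ref{clm:key}.
\end{proof}

\begin{claim}\label{clm:noY}
Row $1$ is full, and every vertex has $o(n)$ neighbors in some row.
\end{claim}

\begin{proof}
By Claim~\ref{clm:star}, $e(P_i,Q_i)=O(n\log n)$ for $i\ge2$. So \eqref{eq:rough} gives $e(\Gamma)\ge z-o(z)$. By \ref{Z2}, row $1$ is full, and every linear subset $N$ of a side of $\Gamma$ meets at least $e(\Gamma)-z_t(n-|N|,n)=\Omega(z)$ edges of $\Gamma$.

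Suppose that $v$ has $\Omega(n)$ neighbors in every row. Take $N_1,\dots,N_r$ from Claim~\ref{clm:spread} and remove $Y$ from them. Then $N_1$ lies in a side of $\Gamma$. The sets $N_2,\dots,N_r$ avoid the anchors $V_1$ and $V_{q_1}$ of row $1$, and by Proposition~\ref{prop:embed} they span a $K_{r-1}(t)$. This contradicts Claim~\ref{clm:key}.
\end{proof}

\subsection*{Final estimate on $e(G)$}
By Claim~\ref{clm:noY}, statement \eqref{eq:Y} holds with $Y=\emptyset$. Repeating the argument that follows \eqref{eq:Y} with this choice, we may assume that $Y=\emptyset$. In particular $x_i,y_i\ge0$ for all $i$. Define
\[
\sigma_i:=e(P_i,Q_i)-x_iy_i-e_H(Q_i)-(t-1)(n-x_i-y_i).
\]
Then \eqref{eq:count} reads $e(G)\le t_r(k)n^2+(t-1)bn+\sum_i\sigma_i$. By \ref{Z3},
\[
e(P_1,Q_1)\le z_t(n-x_1,n-y_1)\le z-(t-1)(x_1+y_1),
\]
so $\sigma_1\le z-(t-1)n$. To reach the contradiction $e(G)\le g(n,r,k,t)$, it remains to show that
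\begin{equation}\label{eq:goal}
\sum_{i=2}^r\sigma_i\le\min\{b-1,\,r-b\}\left\lfloor\frac{(t-1)^2}4\right\rfloor .
\end{equation}

Let $i\ge2$. If row $i$ is full, then $U_i\subseteq V_i\cup V_{q_i}$ by \ref{P2}, and $G[U_i]$ has maximum degree at most $t-1$ by Claim~\ref{clm:star}. Hence $e(P_i,Q_i)\le(t-1)(n-\max\{x_i,y_i\})$. With $\mu_i:=\min\{x_i,y_i\}$, this gives
\begin{equation}\label{eq:full}
\sigma_i\le(t-1)\mu_i-x_iy_i\le\mu_i(t-1-\mu_i)\le\left\lfloor\frac{(t-1)^2}4\right\rfloor .
\end{equation}
If row $i$ is not full, then $x_i=0$ by \ref{P3}, and so
\begin{equation}\label{eq:notfull}
\sigma_i=-\sum_{v\in Q_i}\big(t-1-d(v,P_i)\big)-e_H(Q_i)\le0,
\end{equation}
where each term of the sum is nonnegative by Claim~\ref{clm:star}. At most $b-1$ of the rows $2,\dots,r$ are full, so $\sum_{i\ge2}\sigma_i\le(b-1)\lfloor(t-1)^2/4\rfloor$. This proves \eqref{eq:goal} for $t=2$.

For $t=3$ we must also show that $\sum_{i\ge2}\sigma_i\le r-b$. As in \cite{HZ}, the reason is that two full rows pay a penalty for sending vertices to the same row. Let $J:=\{j\ge2:\sigma_j>0\}$ and $I:=\{i:\beta_i=0\}$. Since $\sum_i\beta_i=b$, we have $|I|\le r-b$. For $j\in J$, \eqref{eq:full} and \eqref{eq:notfull} give $\sigma_j=1$ and $x_j\ge1$, so we can choose a vertex in $V_j\setminus U_j$. By \ref{P2} it lies in a row $i\in I$.

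Let $L_i$ be the set of chosen vertices in row $i$. As $P_i\cup L_i\subseteq V_2\cup\dots\cup V_r$, Claim~\ref{clm:star} gives $d(v,P_i)+d(v,L_i)\le t-1$ for $v\in L_i$. The vertices of $L_i$ lie in distinct parts, so by \eqref{eq:notfull},
\[
\sigma_i\le-2e(L_i)-e_H(L_i)\le-\binom{|L_i|}2\le1-|L_i| .
\]
Therefore
\[
\sum_{i=2}^r\sigma_i\le|J|+\sum_{i\in I}(1-|L_i|)=|I|\le r-b .
\]
This proves \eqref{eq:goal}, and Theorem~\ref{thm:main} follows.\qed

\medskip
\noindent\textbf{Remark.}
Han and Zhao proved that $\ex_k(n,K_{r+1}(t))\ge g(n,r,k,t)$ for all $t\ge2$ and large $n$, and conjectured that equality holds. Their conjecture is true for every $t$ such that
\[
z=\Omega(n^{2-1/t})\quad\text{and}\quad z-z_t(\lfloor(1-\varepsilon)n\rfloor,n)=\Omega(z)\ \text{ for each fixed }\varepsilon\in(0,1).
\]
We do not know whether these hypotheses hold for any $t\ge4$. Together with the bound $z_t(m,n)=O(mn^{1-1/t}+n)$ from \cite{KST}, they can replace \ref{Z2} everywhere above. So we only need to show that $\sum_{i\ge2}\sigma_i\le(r-b)\lfloor(t-1)^2/4\rfloor$.

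For each full row $j\ge2$ with $\mu_j\ge1$, let $D_j$ consist of $\mu_j$ vertices of $V_j\setminus U_j$ and $\mu_j$ vertices of $V_{q_j}\setminus U_j$. By \ref{P2} these lie in rows $i\in I$. Put $m_{ij}:=|D_j\cap U_i|$. Suppose that $v\in D_j\cap U_i$ has $d$ neighbors in $U_i\cap\bigcup_{l\ne j}D_l$. At least $d/2$ of them can be kept without meeting both anchors of a row, so $d(v,P_i)+d/2\le t-1$ by Claim~\ref{clm:star}. Hence \eqref{eq:notfull} gives $\sigma_i\le-\sum_{j<l}m_{ij}m_{il}$.

Assign each $j$ independently to a row $i\in I$, with probability $m_{ij}/(2\mu_j)$, and let $M_i$ be the sum of the $\mu_j$ assigned to row $i$. By \eqref{eq:full},
\begin{align*}
\sum_{i=2}^r\sigma_i&\le\sum_j\mu_j(t-1-\mu_j)-\frac12\sum_{i\in I}\sum_{j<l}m_{ij}m_{il}\\
&=\mathbb E\sum_{i\in I}M_i(t-1-M_i)\le(r-b)\left\lfloor\frac{(t-1)^2}4\right\rfloor .
\end{align*}

\end{document}
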